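\documentclass[epj]{svjour}
\usepackage{amsmath,amssymb}
\newcommand{\re}{\mathop{\rm Re}\nolimits}
\newcommand{\im}{\mathop{\rm Im}\nolimits}
\newcommand{\av}[1]{\langle #1\rangle}
\begin{document}
\title{Duality between delayed and anticipated optical feedback in a semiconductor laser with finite carrier lifetime}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Duality between delayed and anticipated optical feedback\ldots}
\institute{}
\abstract{
The Lang--Kobayashi equations are studied for feedback that is weak compared with the relaxation frequency. Carrier damping is retained and the oscillation amplitude is finite. For every delay, each nondegenerate single-pulse periodic regime is proved to have a dual of exactly the same period in the laser with anticipated feedback. The dual keeps the effective feedback phase to leading order, whereas the shift by $\pi$ known from the undamped limit fails. At every delay, the stability of a nondegenerate regime is decided by a single number $k$, through the condition $0<k<\pi^2/2$. The duality extends to nonperiodic solutions. For delays comparable with the relaxation period the two lasers have topologically equivalent flows. On a longer delay scale they become mirror images of each other in time, in spite of the damping.
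}
\maketitle

\section{Introduction}
\label{intro}
Light returned to a diode laser by a distant mirror can turn its weakly damped relaxation oscillations into sustained pulsations. The standard description of this process is given by the Lang--Kobayashi (LK) equations~\cite{LK}. Napartovich and Sukharev~\cite{NS} reduced the periodic regimes of these equations to an equation of the first order. They concluded that each regime has a dual of the same period in a laser whose feedback is anticipated and whose effective feedback phase is shifted by $\pi$. Their derivation uses an adiabatic approximation and neglects carrier damping. It does not treat stability or nonperiodic motion. Near the threshold of pulsations, however, damping is as strong as feedback, and their balance selects the regime.

Several other lines of work bear on the problem. The solitary laser is a weakly damped Toda oscillator~\cite{OP}. Bifurcation equations for its periodic regimes under weak feedback have been derived by formal asymptotic methods~\cite{PEO,AKGE,LEGK}. For long delay and small amplitude there are delayed amplitude equations~\cite{PEGK}, which predict a modulation with period near twice the delay in lasers with optoelectronic feedback~\cite{Kov}. It is also known that a periodic solution reappears when a multiple of its period is added to the delay~\cite{YP,YS}, and the Floquet spectrum of a fixed solution is understood as this multiple tends to infinity~\cite{SWLY}. Reappearance does produce an anticipated system. Its advance, however, depends on the chosen regime and in general differs from the original delay, and the construction applies only to periodic solutions.

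Here the duality is established with the damping retained, and with the advance exactly equal to the delay. Section~\ref{sec:2} classifies the single-pulse periodic regimes, constructs their duals and determines their stability, with estimates uniform in the delay (Statements 1 and 2). Section~\ref{sec:3} deals with nonperiodic solutions. It shows that there are two different dualities. One preserves the direction of time and acts at moderate delay (Statement 3). The other reverses time and acts at long delay (Statement 4).

\section{Model of nonlinear laser dynamics}
\label{sec:1}
With time measured in photon lifetimes, the LK equations for the field $E$ and the inversion $N$ are
\begin{equation}
\begin{split}
\frac{dE}{dt}&=(1-iR)NE+iMe^{i\kappa}E(t-\tau),\\
T\frac{dN}{dt}&=P-N-(1+2N)|E|^2 .
\end{split}\label{eq:LK}
\end{equation}
Here $R$ is the linewidth enhancement factor, $P>0$ is the pump above threshold, and $T$ is the ratio of the carrier and photon lifetimes. The feedback has strength $M>0$ and phase $\kappa$. It is delayed for $\tau>0$ and anticipated for $\tau<0$. In the second case the initial value problem is posed backward in time.

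Let $a=1-iR$, and let $\omega_r=\sqrt{2P/T}$ be the relaxation frequency. We put
\begin{gather*}
E=\sqrt P\,e^{au+i\theta},\qquad N=\omega_r v,\qquad s=\omega_r t,\\
\sigma=\omega_r\tau,\qquad \mu=M/\omega_r,\qquad \gamma=1/(MT).
\end{gather*}
A dot denotes $d/ds$, and $u_\sigma(s)=u(s-\sigma)$. For $E\ne0$, system (\ref{eq:LK}) becomes, without approximation,
\begin{equation}
\begin{split}
\dot u&=v+\mu\re w,\qquad \dot\theta=\mu\im(\bar a w),\\
\dot v&=-U'(u)-\mu\gamma(1+2Pe^{2u})v,\\
w&=i\exp[a(u_\sigma-u)-i(\theta-\theta_\sigma-\kappa)],
\end{split}\label{eq:uv}
\end{equation}
where $U(u)=(e^{2u}-1-2u)/4$ is the Toda potential.

The substitution $(u,v,\theta)(s)\to(u,-v,\theta)(-s)$ changes the parameters $(\sigma,\kappa,\gamma)$ into $(-\sigma,\kappa+\pi,-\gamma)$. At $\gamma=0$ this gives the duality of~\cite{NS}, for all solutions and any feedback strength. At $\gamma>0$ the image has negative damping and is not a laser. A different mechanism is therefore needed.

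At $\mu=0$ the energy $h=v^2/2+U(u)$ is conserved. Every orbit with $h>0$ is closed and has some frequency $\Omega(h)$. By Schaaf's criterion~\cite{Sch}, the period has a positive derivative with respect to energy if $U''>0$ and $5(U''')^2>3U''U''''$. Both conditions hold, so
\begin{equation}
\Omega'(h)<0 .\label{eq:twist}
\end{equation}
Write the orbits as $u_0(h,\varphi)$, $v_0(h,\varphi)$, where the angle $\varphi$ grows uniformly and vanishes at the intensity maximum. Then $u_0$ is even in $\varphi$. In the coordinates $(h,\varphi)$, system (\ref{eq:uv}) reads
\begin{equation}
\dot h=\mu f_1,\qquad \dot\varphi=\Omega(h)+\mu f_2,\qquad \dot\theta=\mu f_3 .\label{eq:aa}
\end{equation}
The functions $f_j(h,\varphi,h_\sigma,\varphi_\sigma,\theta-\theta_\sigma-\kappa)$ are analytic and $2\pi$-periodic in the three angles. In particular,
\[
f_1=U'(u)\re w-\gamma(1+2Pe^{2u})v^2,\qquad f_3=\im(\bar aw).
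\]

Let $\av{\cdot}$ be the mean over a period. The means over $\varphi$ of $f_1$ and $f_3$, taken at the arguments $(h,\varphi,h,\varphi-\rho,\chi)$, are
\begin{equation}
\begin{split}
F(h,\rho,\chi)&=\re[ie^{-i\chi}G(h,\rho)]-\gamma D(h),\\
B(h,\rho,\chi)&=\im[i\bar ae^{-i\chi}G_0(h,\rho)],
\end{split}\label{eq:F}
\end{equation}
where
\begin{align*}
G&=\av{U'(u_0(\varphi))\,e^{a[u_0(\varphi-\rho)-u_0(\varphi)]}},\\
G_0&=\av{e^{a[u_0(\varphi-\rho)-u_0(\varphi)]}},\\
D&=\av{(1+2Pe^{2u_0})v_0^2}>0 .
\end{align*}
The change $\varphi\to-\varphi$ under the mean gives
\begin{equation}
G(h,-\rho)=G(h,\rho),\qquad G_0(h,-\rho)=G_0(h,\rho).\label{eq:even}
\end{equation}
So a delayed and an anticipated field do the same work on a free oscillation. Unlike time reversal, this symmetry leaves the damping unchanged.

From now on we fix $R$, $P$, an arbitrary upper bound for $\gamma\ge0$, and an arbitrary compact interval $J_1\subset(0,\infty)$. Only solutions with energy in $J_1$ are considered, and $J$ is a compact interval in the interior of $J_1$. The parameter $\mu>0$ is sufficiently small. This covers the range $1/T\lesssim M\ll\omega_r$. The letter $c$ denotes an arbitrary fixed positive margin. Constants $C$, constants in $O(\cdot)$ and the bound on $\mu$ depend on these data. In Sect.~\ref{sec:2} they do not depend on $\sigma$ or $\kappa$.

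\section{Perturbation analysis of periodic regimes}
\label{sec:2}
We call a solution a \emph{simple regime} of frequency $\nu>0$ if $h$, $\varphi-\nu s$ and $\theta-\beta s$ have period $2\pi/\nu$ for some $\beta$. The laser then emits one pulse per period, and its optical spectrum consists of the lines $\beta+j\nu$ with integer $j$. Regimes that differ by shifts of $s$ and $\theta$ are identified.

For $\nu\in\Omega(J)$ put $h_\nu=\Omega^{-1}(\nu)$, $\alpha=\nu s$ and
\[
h=h_\nu+\xi_1(\alpha),\quad \varphi=\alpha+\xi_2(\alpha),\quad \theta=\beta s+\xi_3(\alpha).
\]
The vector $\xi$ is $2\pi$-periodic, and the two shifts are fixed by $\av{\xi_2}=\av{\xi_3}=0$. The parameters $\sigma$ and $\kappa$ enter the equations for $\xi$ only through two angles,
\begin{equation}
\rho=\nu\sigma,\qquad \chi=\beta\sigma-\kappa \pmod{2\pi}.\label{eq:angles}
\end{equation}
The second is the effective feedback phase. This observation, which also underlies reappearance~\cite{YP,YS}, makes our estimates uniform in the delay.

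Regard $\nu,\rho,\chi$ as independent parameters. System (\ref{eq:aa}) is equivalent to $\av{f_1}=0$, $\beta=\mu\av{f_3}$ and
\begin{equation}
\begin{split}
\nu\xi_1'&=\mu(f_1-\av{f_1}),\\
\nu\xi_2'-\Omega'(h_\nu)\xi_1&=\mu f_2+\Omega(h_\nu+\xi_1)-\nu-\Omega'(h_\nu)\xi_1,\\
\nu\xi_3'&=\mu(f_3-\av{f_3}).
\end{split}\label{eq:xi}
\end{equation}
The linear operator on the left has a bounded inverse on vectors whose first and third components have zero mean. Indeed, by (\ref{eq:twist}) the mean of the second equation determines $\av{\xi_1}$, and the rest is found by integration. The right side is $O(\mu)$ at $\xi=0$ and has Lipschitz constant $O(\mu+\|\xi\|)$. The contraction principle gives a solution $\xi=O(\mu)$, unique in a fixed small ball of continuous functions.

The substitution $\alpha\to\alpha-\rho$ is a bounded operator on $C^2$ functions of $(\alpha,\nu,\rho,\chi)$. The same contraction therefore works in that space, and $\xi=O(\mu)$ in the $C^2$ norm.

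No simple regime is missed. Its energy varies by $O(\mu)$ over a period, and $\nu=\av{\Omega(h)}+O(\mu)$. Hence $\xi_1=O(\mu)$, and then $\xi_2,\xi_3=O(\mu)$ by (\ref{eq:xi}).

Let $\mathcal F$ and $\mathcal B$ be the values of $\av{f_1}$ and $\av{f_3}$ on the solution of (\ref{eq:xi}). The simple regimes correspond one-to-one to the solutions $(\nu,\chi)$ of the exact equations
\begin{equation}
\mathcal F(\nu,\nu\sigma,\chi)=0,\qquad
\kappa=\mu\sigma\mathcal B(\nu,\nu\sigma,\chi)-\chi ,\label{eq:bif}
\end{equation}
the second taken modulo $2\pi$. Moreover $\beta=\mu\mathcal B$, and in the $C^2$ norm
\begin{equation}
\mathcal F=F(h_\nu,\rho,\chi)+O(\mu),\quad
\mathcal B=B(h_\nu,\rho,\chi)+O(\mu).\label{eq:close}
\end{equation}

With $\chi_G=\arg(iG)$, the first equation in (\ref{eq:bif}) is
\begin{equation}
|G|\cos(\chi-\chi_G)=\gamma D+O(\mu).\label{eq:cos}
\end{equation}
It has no root if $|G|<\gamma D-C\mu$. Suppose that $|G|>\gamma D+C\mu$ with $C$ large. Then $(\mathcal F+\gamma D)/|G|$ is $C^2$-close to a cosine, so $\mathcal F$ has exactly one maximum and one minimum in $\chi$. The maximum is positive and the minimum negative, which gives exactly two roots. If $|G|\ge\gamma D+c$, the slope at each root is at least $c/2$ in modulus.

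Now replace $\sigma$ by $-\sigma$ and keep $\nu$. Hats will mark the quantities of this second laser. By (\ref{eq:even}), only the remainder in (\ref{eq:cos}) changes. If $|G|\ge\gamma D+c$, each root therefore moves by $O(\mu)$, and $\beta=\mu\mathcal B$ moves by $O(\mu^2)$. On the other hand, adding the equations (\ref{eq:cos}) for any regimes of frequency $\nu$ of the two lasers gives
\begin{equation}
|G|\,{\rm dist}(\hat\chi,\chi+\pi)\ge2\gamma D-C\mu ,\label{eq:nopi}
\end{equation}
where the distance is taken on the circle.

The optical frequencies can also be matched exactly. Give the second laser the strength $pM$, so that its parameters are $p\mu$ and $\gamma/p$, and put $W=ipe^{-i\hat\chi}$. The energy balance and the condition $\hat\beta=\beta$ become
\begin{align*}
\re(WG)&=\gamma D+O(\mu),\\
\im(\bar aWG_0)&=\beta/\mu+O(\mu),
\end{align*}
with remainders continuous in $W$. The left sides form a real linear map with determinant $\re(\bar aG_0\bar G)$, and $W=ie^{-i\chi}$ satisfies the equations up to $O(\mu)$. If the determinant is bounded away from zero, Brouwer's theorem gives an exact solution at distance $O(\mu)$. We have proved the following.

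\medskip\noindent
{\bf Statement 1.} {\it Let $\nu\in\Omega(J)$, let $\sigma$ be arbitrary, and evaluate $G,G_0,D$ at $h=h_\nu$, $\rho=\nu\sigma$.

(i) If $|G|<\gamma D-C\mu$, there is no simple regime of frequency $\nu$ for any $\kappa$. If $|G|>\gamma D+C\mu$, there are exactly two, each with its own value of $\kappa$ given by (\ref{eq:bif}).

(ii) If $|G|\ge\gamma D+c$, each of them has a dual regime of exactly the same period in the laser with the same $R,P,T,M$ and delay $-\tau$. The waveforms $(u,v)$ agree up to $O(\mu)$, and
\[
\hat\chi=\chi+O(\mu),\quad \hat\beta=\beta+O(\mu^2),\quad
\hat\kappa=-\hat\beta\sigma-\hat\chi .
\]

(iii) If also $|\re(\bar aG_0\bar G)|\ge c$, a relative change $O(\mu)$ of the dual feedback strength makes all the line frequencies $\beta+j\nu$ of the two regimes coincide exactly.}

\medskip
By (\ref{eq:nopi}), the rule $\hat\chi=\chi+\pi$ is impossible as soon as $\gamma>C\mu$. The two roots of (\ref{eq:cos}) become opposite only when $\gamma\to0$, which explains why that rule is found when damping is neglected.

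We turn to stability. A regime of the delayed laser is called stable if all its Floquet exponents have negative real parts, apart from a double zero due to the shifts of $s$ and $\theta$. It is called unstable if some exponent has positive real part. The exponents $\lambda$ correspond to perturbations $e^{\lambda s}q(\alpha)$ of $(h,\varphi,\theta)$ with $2\pi$-periodic $q$~\cite{HVL}, and we may assume $|\im\lambda|\le\nu/2$. The equation for $q$ is
\begin{equation}
\mathcal Lq\equiv\nu q'+\lambda q-\Omega'(h)q_1e_2-\mu(A_0q+\zeta A_1Sq)=0 .\label{eq:floq}
\end{equation}
Here $e_j$ are the unit vectors, $\zeta=e^{-\lambda\sigma}$ and $Sq=q(\alpha-\rho)$. The matrices $A_0$ and $A_1$ are the derivatives of $f$ with respect to the present and the shifted variables. For $\sigma>0$, the scalar product of (\ref{eq:floq}) with $q$ shows that $\re\lambda\le C$. It is thus enough to work in the region $|\lambda|\le C$, $|\zeta|\le C$.

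The two shifts give the solutions $p_2=e_2+\xi'$ and $p_3=e_3$ at $\lambda=0$. Hence, for $j=2,3$,
\begin{equation}
\mathcal Lp_j=\lambda(p_j+\mu mA_1Sp_j),\qquad m=\frac{1-\zeta}{\lambda}.\label{eq:triv}
\end{equation}
Put $p_1=e_1$ and write $q=\sum b_jp_j+\tilde q$ with $\av{\tilde q}=0$. On functions of zero mean, the triangular operator $\nu q'+\lambda q-\Omega'(h_\nu)q_1e_2$ has a bounded inverse in $L^2$, because $|ij\nu+\lambda|\ge\nu/2$ for $j\neq0$. It preserves zero mean and differs from $\mathcal L$ by $O(\mu)$. The oscillating part of (\ref{eq:floq}) can therefore be solved for $\tilde q$. By (\ref{eq:triv}),
\[
\|\tilde q\|\le C\mu\big[\,|b_1|+|\lambda|(1+|m|)(|b_2|+|b_3|)\big],
\]
and $\av{\mathcal L\tilde q}=O(\mu\|\tilde q\|)$.

The mean of (\ref{eq:floq}) is now a $3\times3$ system for the $b_j$, analytic in $\lambda$. Its last two columns are divisible by $\lambda$. From the definition of $F$,
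\[
\av{A_0+A_1}_{11}=F_h+O(\mu),\qquad \av{A_1}_{12}=-F_\rho+O(\mu),
\]
where subscripts of $F$ denote partial derivatives at $(h_\nu,\rho,\chi)$. Put $\epsilon=\mu|m|+\mu^2$ and $\Omega'=\Omega'(h_\nu)$. After the division the matrix is
\[
\begin{pmatrix}
d_1&d_2&O(\epsilon)\\
-\Omega'+O(\mu)&1+O(\epsilon)&O(\epsilon)\\
O(\mu)&O(\epsilon)&1+O(\epsilon)
\end{pmatrix},
\]
with
\begin{align*}
d_1&=\lambda-\mu F_h+O(\mu^2+\epsilon|\lambda|),\\
d_2&=-\mu mF_\rho+O(\mu^2+\mu\epsilon).
\end{align*}
For $\mu|m|\le1$ its determinant equals
\begin{equation}
\begin{split}
\Delta(\lambda)={}&\lambda-\mu F_h-\mu m\Omega'F_\rho\\
&+O(\mu^2+\mu|m\lambda|+\mu^2|m|^2).
\end{split}\label{eq:det}
\end{equation}
The nonzero exponents are the nonzero roots of $\Delta$. If $\Delta(0)\ne0$, the zero exponent is exactly double. Indeed, a generalized Floquet solution is a Jordan chain of $\mathcal L(\lambda)$, and the elimination of $\tilde q$ preserves such chains.

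Define
\begin{equation}
k=-\mu\sigma(F_h+\sigma\Omega'F_\rho),\label{eq:k}
\end{equation}
and assume the nondegeneracy condition
\begin{equation}
|F_h+\sigma\Omega'F_\rho|\ge c\,(1+|\sigma|).\label{eq:nd}
\end{equation}
To obtain a criterion uniform in $\sigma$, it suffices to examine sequences of regimes with $\mu\to0$ along which either $k$ converges or $|k|\to\infty$.

In the first case $\mu\sigma^2$ is bounded, by (\ref{eq:nd}). Put $\Lambda=\lambda\sigma$, so that $m=\sigma m_0(\Lambda)$ with $m_0=\int_0^1e^{-\Lambda r}dr$. For $\re\Lambda\ge-C$ we have $m_0=O(1)$ and $m_0-1=O(\Lambda)$. For either sign of $\sigma$, (\ref{eq:det}) and (\ref{eq:nd}) then give
\begin{equation}
\sigma\Delta=\Lambda+km_0(\Lambda)+O\big(\mu(1+|\sigma|)(|\Lambda|+|k|)\big),\label{eq:char}
\end{equation}
and $\mu(1+|\sigma|)\to0$.

The function $\Lambda+km_0(\Lambda)$ is familiar from equations with uniformly distributed delay (see, e.g.,~\cite{Nak}). For $k<0$ it has a positive root. For $k>0$ its roots with $\re\Lambda\ge0$ obey $|\Lambda|\le k$, and there are none when $k$ is small. Imaginary roots occur only at $\Lambda=\pm i(2j+1)\pi$, $k=|\Lambda|^2/2$. They are simple and move to the right, since there
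\[
\re\frac{d\Lambda}{dk}=\frac{2k}{k^2+4|\Lambda|^2}>0 .
\]
So all roots lie in the left half-plane for $0<k<\pi^2/2$, and some lie in the right half-plane for $k>\pi^2/2$.

Let $\sigma>0$. For $0<k\le\pi^2/2-c$ and $\re\Lambda\ge0$ we have
\[
|\Lambda+km_0(\Lambda)|\ge(|\Lambda|+k)/C .
\]
For $|\Lambda|\ge2k$ this follows from $|m_0|\le1$. For $\Lambda=kZ$ with $|Z|\le2$ it follows by compactness, since $Z+m_0(kZ)$ does not vanish, even at $k=0$. The remainder in (\ref{eq:char}) is of smaller order, so the regime is stable.

If the limit of $k$ is negative or exceeds $\pi^2/2$, Hurwitz's theorem gives a root of $\Delta$ with $\re\lambda>0$. If $k\to0$, Rouch\'e's theorem applied to (\ref{eq:char}) gives a root
\begin{equation}
\Lambda=-k\,[1+O(|k|+\mu(1+|\sigma|))],\label{eq:slow}
\end{equation}
which is unstable for $k<0$.

In the second case $L=\sigma\sqrt\mu\to\infty$. By (\ref{eq:nd}) we may assume that $-\Omega'F_\rho\to g\ne0$. Put $\lambda=\sqrt\mu\,Y$, with $Y$ in a compact set that excludes zero and with $|\zeta|\le C$. Then $m=O(\mu^{-1/2})$, and (\ref{eq:det}) gives
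\[
\lambda\Delta/\mu=Y^2+g(1-e^{-LY})+o(1).
\]
For $g<0$ the right side tends to $Y^2+g$ near $Y=\sqrt{-g}$. For $g>0$ put $Y=i\omega+Z/L$, where $\omega L$ is a multiple of $2\pi$ and $\omega\to\sqrt{g/2}$. The right side then tends to $g(1/2-e^{-Z})$, which vanishes at $Z=\ln2$. In both situations Hurwitz's theorem gives an exponent with positive real part. This completes the proof of the next statement.

\medskip\noindent
{\bf Statement 2.} {\it There is $\mu_0>0$, independent of the delay $\sigma>0$, with the following property. For $\mu<\mu_0$, a simple regime with $\nu\in\Omega(J)$ that satisfies (\ref{eq:nd}) is stable if $0<k\le\pi^2/2-c$. It is unstable if $k<0$ or $k\ge\pi^2/2+c$.}

\medskip
In particular, when $\mu\sigma^2=M\omega_r\tau^2$ is large, only regimes with small $F_\rho$ can be stable. By (\ref{eq:even}), $F_\rho$ vanishes at $\rho=\pi$, where a delay and an advance shift the waveform in the same way.

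\section{Nonperiodic solutions and mirror symmetry}
\label{sec:3}
The two lasers can be compared on their \emph{complete} solutions, that is, those defined for all real $s$. We first show that for moderate delay such a solution is determined by its value at one instant. The idea is that of Ryabov's special solutions~\cite{Dr,Ch}, with a norm adapted to (\ref{eq:aa}).

Modify $f$ and $\Omega$ for energies outside $J_1$ so that they are bounded together with their first derivatives, and $\inf\Omega>0$. Let $\sigma_1=\max(1,|\sigma|)$ and $L_1=\max(1,\sup|\Omega'|)$. For continuous functions $X=(h,\varphi,\theta)$ on the real line set
\[
\|X\|=\sup_s e^{-|s|/\sigma_1}\big(2L_1\sigma_1|h|+|\varphi|+|\theta|\big).
\]
Integrate (\ref{eq:aa}) from $0$ to $s$ with prescribed $X(0)$. In the resulting fixed point problem, the term $\Omega(h)$ has Lipschitz constant at most $1/2$, and the terms $\mu f_j$ have Lipschitz constant at most $C\mu\sigma_1^2$. The map is a contraction if
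\begin{equation}
\mu(1+\sigma^2)\le c_0 ,\label{eq:short}
\end{equation}
with a sufficiently small constant $c_0$.

Every complete solution grows at most linearly and so has finite norm. Hence exactly one complete solution passes through each point, and $X(-\sigma)$ is a Lipschitz function of $X(0)$. By uniqueness, this function commutes with shifts of $\theta$ and with $\varphi\to\varphi+2\pi$. On complete solutions the $f_j$ are thus Lipschitz functions of $(h,\varphi)$ alone. Since $\dot\varphi>0$, we obtain the exact equation of the first order
\begin{equation}
\frac{dh}{d\varphi}=\mu Q(h,\varphi),\qquad Q=\frac{f_1}{\Omega+\mu f_2},\label{eq:first}
\end{equation}
which is $2\pi$-periodic in $\varphi$. Its period map $\Pi$ is increasing, and its fixed points are the simple regimes. A bounded orbit of $\Pi$ is monotone and converges to fixed points in both directions.

Now fix $\sigma>0$, $\kappa$ and $\gamma$, and compare the lasers with delays $\pm\sigma$ and the same $\kappa$. During one turn $h$ changes by $O(\mu)$, while
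\[
\varphi-\varphi_{\pm\sigma}=\pm\sigma\Omega(h)+O(\mu),\qquad \theta-\theta_{\pm\sigma}=O(\mu).
\]
By (\ref{eq:even}), the two period maps have the same leading term:
\begin{equation}
\begin{split}
\Pi_\pm(h)&=h+\frac{2\pi\mu}{\Omega(h)}\,[\Phi(h)+O(\mu)],\\
\Phi(h)&=F(h,\sigma\Omega(h),-\kappa).
\end{split}\label{eq:Pi}
\end{equation}

Suppose that the zeros of $\Phi$ in $J$ are simple and interior. Away from them $\Pi_\pm$ has no fixed points. Near each of them it has exactly one. Indeed, the second equation in (\ref{eq:bif}) gives $\chi=-\kappa+O(\mu)$, and the first then becomes $\Phi(h_\nu)+O(\mu)=0$, with both remainders estimated in $C^1$.

For either laser, the complete solutions that stay in $J$ therefore fill the closed annulus between the first and the last cycle. On the corresponding intervals, $\Pi_+$ and $\Pi_-$ are increasing homeomorphisms. They have equally many fixed points and the same direction of motion between consecutive ones. Such maps are conjugate: one matches a fundamental interval in each gap and extends by iteration. Carrying the conjugacy along the solutions of (\ref{eq:first}) gives a homeomorphism of the annuli. The exponents of the cycles follow from (\ref{eq:slow}).

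\medskip\noindent
{\bf Statement 3.} {\it (i) Under condition (\ref{eq:short}), all complete solutions with energy in $J$ obey (\ref{eq:first}). Each is a simple regime or connects two simple regimes.

(ii) Fix $\sigma,\kappa,\gamma$ so that the zeros $h_j$ of $\Phi$ in $J$ are simple and interior. For small $\mu$, take the delayed and anticipated lasers with identical $R,P,T,M,\kappa$. Their flows on the complete solutions with energy in $J$, modulo the optical phase, are topologically equivalent, with the direction of time preserved. Each $h_j$ gives exactly one simple regime of each laser, with Floquet exponent $\mu\Phi'(h_j)+O(\mu^2)$ in both.}

\medskip
A different symmetry governs delays beyond the range (\ref{eq:short}). Fix $\kappa$, $\gamma$, an energy $h_*$ in the interior of $J$ and any $\ell>0$, and let
\[
\sigma=\pm\ell/\sqrt\mu .
\]
For $M\sim1/T$ this means $|\tau|\sim T^{3/4}$. Let $n$ be the integer nearest to $|\sigma|\Omega(h_*)/2\pi$. Define the resonant frequency $\Omega_n=2\pi n/|\sigma|$ and the energy $h_n=\Omega^{-1}(\Omega_n)=h_*+O(\sqrt\mu)$. As is usual near a resonance~\cite{GH}, we magnify a layer of width $\sqrt\mu$:
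\begin{equation}
\begin{gathered}
r=\frac s\sigma,\qquad \varphi=\Omega_ns+z(r),\\
h=h_n+\frac{y(r)}{\sigma\Omega'(h_n)},\qquad \theta=\frac{\Theta(r)}{\sigma}.
\end{gathered}\label{eq:scale}
\end{equation}
The sign of $\sigma$ is kept in these formulas. The variable $r$ counts round trips, and it runs backward in time for the anticipated laser. For both lasers the shifted argument is $r-1$.

Put $K=\ell^2\Omega'(h_*)$ and $\alpha=\Omega_n\sigma r=\pm2\pi nr$. As long as $y$ and $\Theta(r)-\Theta(r-1)$ are bounded, system (\ref{eq:aa}) gives
\begin{equation}
\begin{gathered}
z'=y+O(\sqrt\mu),\qquad y'=Kf_1+O(\sqrt\mu),\\
\Theta'=\ell^2f_3+O(\sqrt\mu),
\end{gathered}\label{eq:fast}
\end{equation}
where the $f_j$ are evaluated at
\[
\big(h_*,\ \alpha+z(r),\ h_*,\ \alpha+z(r-1),\ -\kappa\big).
\]
In the leading terms the sign of $\sigma$ survives only in the direction of rotation of $\alpha$. Averaging over $\alpha$ removes it. With $F_*(x)=F(h_*,x,-\kappa)$, the averaged system for both lasers is
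\begin{equation}
z'=y,\qquad y'=KF_*\big(z(r)-z(r-1)\big).\label{eq:lim}
\end{equation}
The damping is fully present in $F_*$.

We justify the averaging directly; for general theorems of this kind see~\cite{LW}. Call a history $(z,y,\Theta)$ on $[-1,0]$ \emph{admissible} if $|y|$ and the Lipschitz constants of the three functions are bounded by a fixed number. In the exact equations, $y'$ and $\Theta'$ are bounded whenever the present and shifted energies lie in $J_1$. So any solution that remains in $J$ for two round trips has an admissible history, with $h_*$ taken near its current energy. For the same reason, a solution with admissible history has bounded $y$ on any fixed interval $[0,r_1]$. It therefore stays in $J_1$, exists on the whole interval, and is uniformly Lipschitz there.

The difference $f_1-F_*(z(r)-z(r-1))$ has zero mean in $\alpha$ and is Lipschitz in $r$ at fixed $\alpha$. Its integral over one period of $\alpha$, which is an $r$-interval of length $1/n$, is thus $O(n^{-2})$. Its integral over $[0,r]$ is then $O(1/n)=O(\sqrt\mu)$. Let $(z_0,y_0)$ solve (\ref{eq:lim}) with the same history. Gronwall's inequality gives
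\begin{equation}
|z-z_0|+|y-y_0|\le C(r_1)\sqrt\mu,\qquad 0\le r\le r_1 .\label{eq:gron}
\end{equation}
The estimate is uniform in $h_*$ and under constant shifts of $z$. Give both lasers the same history in the variables (\ref{eq:scale}). For $0\le s\le r_1|\sigma|$ we obtain
\begin{equation}
\begin{split}
\hat h(-s)-h_n&=-[h(s)-h_n]+O(\mu),\\
\hat\varphi(-s)+\Omega_ns&=\varphi(s)-\Omega_ns+O(\sqrt\mu).
\end{split}\label{eq:mirror}
\end{equation}
The quantities compared here have sizes $\sqrt\mu$ and $1$ respectively.

On attractors the comparison extends to infinite time. Measure distances between histories $(z,y)$ in the maximum norm, modulo constant shifts of $z$. Let $\mathcal A$ be a compact invariant set of (\ref{eq:lim}) that uniformly attracts its $\delta_0$-neighbourhood. Given $\delta<\delta_0$, choose an integer $r_1\ge1$ such that this neighbourhood is carried to within $\delta/2$ of $\mathcal A$ for all $r\ge r_1$.

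By (\ref{eq:gron}), for small $\mu$ an admissible solution of either laser that starts in the neighbourhood is within $\delta$ of $\mathcal A$ for $r_1\le r\le2r_1$. Its history at $r_1$ lies in the neighbourhood again. The Lipschitz constants of this history are bounded by (\ref{eq:fast}), independently of the initial ones. The argument can therefore be repeated indefinitely.

Finally, let $x_0$ be a simple zero of $F_*$, and put $\nu=\Omega_n+x/\sigma$ in (\ref{eq:bif}). As $\mu\to0$, these equations for $(x,\chi)$ converge in $C^1$ to $F(h_*,x,\chi)=0$, $\chi=-\kappa$. Each laser thus has exactly one simple regime with $x$ near $x_0$. For both regimes (\ref{eq:nd}) holds and $k\to k_0=-KF_*'(x_0)$. Their spectra follow from (\ref{eq:char}) and Hurwitz's theorem.

\medskip\noindent
{\bf Statement 4.} {\it Let $\mu\to0$ with $M\omega_r\tau^2=\ell^2$, $\kappa$ and $\gamma$ fixed. Take the delayed and anticipated lasers with identical $R,P,T,M,\kappa$.

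(i) Every solution of the delayed laser with admissible history has a mirror image (\ref{eq:mirror}) in the anticipated laser, over any fixed number of round trips.

(ii) Let $\mathcal A$ be any compact attractor of (\ref{eq:lim}), periodic or not. Admissible solutions that start near $\mathcal A$ eventually remain at distance $o(1)$ from it. This holds as $t\to+\infty$ for the delayed laser and as $t\to-\infty$ for the anticipated laser.

(iii) Each simple zero of $F_*$ gives one simple regime of each laser. On bounded sets, the products $\lambda\sigma$ for their nontrivial Floquet exponents converge to the roots of the same function $\Lambda+k_0m_0(\Lambda)$. The exponents of the two regimes are therefore asymptotically opposite.}

\medskip
It remains to check that Statement 4 describes motions that Statement 3 cannot. For $r\ge1$ the phase lag $x=z(r)-z(r-1)$ obeys the scalar equation
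\begin{equation}
x'(r)=K\int_{r-1}^rF_*(x(r'))\,dr' .\label{eq:x}
\end{equation}
Conversely, a solution of (\ref{eq:x}) gives a solution of (\ref{eq:lim}) through
\[
y(r)=x(r)+K\int_{r-1}^r(r'-r+1)F_*(x(r'))\,dr' ,
\]
so the attractors of the two equations correspond.

For small $h$ we have $u_0=\sqrt{2h}\cos\varphi+O(h)$. Hence, as $h_*\to0$,
\[
\frac{F_*(x)}{h_*}\to(\sin\kappa-R\cos\kappa)(1-\cos x)-\gamma(1+2P),
\]
together with its derivatives. Take $h_*$ small and
\[
0<\gamma(1+2P)<2(\sin\kappa-R\cos\kappa).
\]
Then $F_*$ has a zero $x_0\in(0,\pi)$, and its Taylor coefficients there satisfy $F_1>0$ and $F_3<0$. By the root analysis of Sect.~\ref{sec:2}, this equilibrium of (\ref{eq:x}) loses stability in a Hopf bifurcation when $k_0=\ell^2|\Omega'(h_*)|F_1$ passes $\pi^2/2$.

The bifurcating branch can be found by the Kaplan--Yorke method~\cite{KY}, which Nakata~\cite{Nak} adapted to equations of type (\ref{eq:x}). Put $x=x_1+\eta(r)$, where $x_1$ is a constant and $\eta$ solves
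\[
\eta''=K\,[F_*(x_1+\eta)-F_*(x_1-\eta)] .
\]
The right side is odd in $\eta$, so a small solution of minimal period $2$ satisfies $\eta(r-1)=-\eta(r)$. Then $x$ satisfies the derivative of (\ref{eq:x}). It satisfies (\ref{eq:x}) itself if $F_*(x)$ has zero mean.

For a small amplitude $A$ of $\eta$, the conditions on the mean and on the period determine $x_1$ and $K$ by the implicit function theorem. They give $x_1-x_0=-F_2A^2/(2F_1)+o(A^2)$ and
\[
\pi^2=2k_0\Big[1-\Big(\frac{F_2^2}{F_1^2}-\frac{3F_3}{4F_1}\Big)A^2+o(A^2)\Big].
\]
The branch lies in $k_0>\pi^2/2$, so it is supercritical. All the other roots are in the left half-plane. By the Hopf theorem for delay equations~\cite{DGVW}, the small cycles are orbitally asymptotically stable.

By Statement 4(ii), the delayed laser then has persistent modulated pulsations, which follow a cycle of period $2\tau$. The anticipated laser has their mirror image as a repelling set. Limits of time translates give complete solutions of both lasers that remain near this cycle. On a simple regime $x$ is constant up to $O(\mu)$, so these solutions do not approach simple regimes. The conclusion of Statement 3(i) thus fails at a finite value of $\mu\sigma^2$, and the order of the bound (\ref{eq:short}) cannot be improved.

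\section{Conclusions}
\label{sec:4}
The duality between delayed and anticipated feedback survives carrier damping, in a form different from the undamped one. At every delay, a simple regime away from its existence boundary has a dual with exactly the same period and, to leading order, the same effective feedback phase. The stability of nondegenerate regimes is given at every delay by $0<k<\pi^2/2$. For small $M\omega_r\tau^2$, all complete solutions obey an exact equation of the first order. At fixed $\omega_r\tau$, and away from bifurcations, the two lasers have equivalent flows. For finite $M\omega_r\tau^2$ both lasers reduce to (\ref{eq:lim}), with opposite directions of time, so that its attractors appear in one laser as attracting and in the other as repelling sets.

These results require $M\ll\omega_r$ and an oscillation energy confined to a fixed compact interval of positive values. They do not cover the immediate neighbourhood of stationary lasing, or pulses whose energy grows as $\mu\to0$. Nonperiodic motion with $M\omega_r\tau^2\to\infty$, and the representation by two coupled lasers proposed in~\cite{NS}, have not been treated.

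\end{document}
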